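\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BNF}{\mathrm{BNF}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of double exponential stability for generic real-analytic elliptic equilibrium points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounemoura, Fayad and Niederman proved that a generic real-analytic elliptic equilibrium with Diophantine frequency is stable for a doubly exponentially long time, and they gave a corresponding bound for every non-resonant frequency. We give a short, self-contained proof of their theorem. The genericity of steepness is obtained by interpolation and a count of parameters. One averaging statement provides both exponentials, and Nekhoroshev's confinement is reduced to an induction on the dimension of a single subspace. The proof also gives a longer stability time, under a condition on fewer Taylor coefficients.
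\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the time during which solutions of a real-analytic Hamiltonian system remain near an elliptic equilibrium. The main theorem of Bounemoura, Fayad and Niederman \cite{BFN15} says that for a Diophantine frequency this time is doubly exponentially long, provided a finite jet of the Hamiltonian lies in an open dense set of full measure. Our purpose is to prove that theorem, including its form for arbitrary non-resonant frequencies, by a much shorter argument. No result of Nekhoroshev theory, of normal form theory or of real algebraic geometry is assumed. We first recall the problem and what is known about it.

\subsection{Stability of elliptic equilibrium points}

In suitable symplectic coordinates $z=(x,y)\in\R^{2n}$, the motion near an elliptic equilibrium is given by $\dot x=\partial_yH$, $\dot y=-\partial_xH$ with
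\begin{equation}\label{H}
H(z)=\alpha\cdot I(z)+O_3(z),\qquad I_j(z)=(x_j^2+y_j^2)/2,\quad 1\le j\le n.
\end{equation}
Throughout, $H$ is real-analytic and $\alpha\in\R^n$ is \emph{non-resonant}: $k\cdot\alpha\neq0$ for all $k\in\Z^n\setminus\{0\}$. We write $\alpha\in\mathrm{DC}(\tau,\gamma)$ if $|k\cdot\alpha|\ge\gamma|k|_1^{-\tau}$ for all such $k$, where $|k|_1=|k_1|+\dots+|k_n|$.

When the $\alpha_j$ all have the same sign, conservation of energy gives Lyapunov stability. Otherwise Arnold conjectured that instability is generic for $n\ge3$. Unstable analytic examples were constructed by Fayad \cite{Fay23}, and \cite{FPSS26} contains recent progress on their density. One therefore studies the time
\[
T(r)=\sup\{T\ge0 \;|\; \|z(0)\|\le r \text{ implies } \|z(t)\|\le 2r \text{ for } |t|\le T\},
\]
where $z(t)$ ranges over the real solutions.

\subsection{Effective stability}

Two mechanisms make $T(r)$ exponentially large. The first is arithmetic: if $\alpha\in\mathrm{DC}(\tau,\gamma)$, a Birkhoff normal form of well-chosen order gives a time $\exp(cr^{-1/(\tau+1)})$, see \cite{GDFGS89,DG96}. The second is the geometric mechanism of Nekhoroshev \cite{Nek77,Nek79}. It was adapted to elliptic equilibria with a convex normal form in \cite{FGB98,Nie98,Pos99}.

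Morbidelli and Giorgilli \cite{MG95} saw that applying the second mechanism to the remainder left by the first produces a double exponential. They worked with Lagrangian tori and assumed convexity. After the partial genericity results of \cite{Bou11,Nie13}, the generic case was settled in \cite{BFN15}; see also the published articles \cite{BFN20a,BFN20b}.

The proof in \cite{BFN15} has three substantial parts. It imports the normal form estimates of \cite{DG96}. It imports Nekhoroshev's theorem on stably expanding polynomials \cite{Nek73}, a difficult result that Barbieri \cite{Bar24} has reproved using Yomdin's reparametrization of semi-algebraic sets. Finally it establishes a steep Nekhoroshev theorem in Cartesian coordinates, by composing up to $n$ periodic averagings. We keep the scheme of Morbidelli and Giorgilli and replace each of these parts by a direct argument.

\subsection{Main results}

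We use the following notation.

\begin{itemize}
\item On $\C^{2n}$ we set $u_j=x_j+iy_j$ and $v_j=x_j-iy_j$, so that $I_j=u_jv_j/2$, and $\|z\|=\max_j\max\{|u_j|,|v_j|\}$. At real points this is the norm used in \cite{BFN15}. On $\C^n$, $|\cdot|$ is the Euclidean norm. The supremum of $|F|$ on a set $W$ is $|F|_W$.

\item We let $\cB_\rho=\{z\in\C^{2n}\;|\;\|z\|<\rho\}$ and $\cD_\rho=I(\cB_\rho)=\{I\in\C^n\;|\;\max_j|I_j|<\rho^2/2\}$. A map on a complex open set is called \emph{real-analytic} if it is holomorphic and real at real points. We suppose that $H$ is real-analytic and bounded on $\cB_R$, and put $\|H\|_R=|H|_{\cB_R}$.

\item $P_j(n,m)$ is the space of real polynomials in $n$ variables whose monomials have degrees between $j$ and $m$, and $\|P\|$ is the largest modulus of a coefficient of $P$. The terms of $H$ of degrees $3$ to $K$ form $\tilde H_K\in P_3(2n,K)$. The terms of degrees $2$ to $m$ in $I$ of the Birkhoff normal form of $H$ form $\BNF_{2m}(H)\in P_2(n,m)$; see Lemma~\ref{birkhoff}.

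\item With $[\,\cdot\,]$ denoting the integer part, we set
\[K_0=n^2+4,\qquad m_1=[n^2/4]+2,\qquad\text{so that } 2m_1\le K_0.\]

\item For integers $K\ge1$ and for $x\ge\Psi_\alpha(1)$,
\[
\Psi_\alpha(K)=\max_{0<|k|_1\le K}|k\cdot\alpha|^{-1},\qquad
\Delta_\alpha(x)=\max\{K\ge1\;|\;K\Psi_\alpha(K)\le x\}.
\]
If $\alpha\in\mathrm{DC}(\tau,\gamma)$, then $\Delta_\alpha(x)\ge(\gamma x)^{1/(\tau+1)}-1$.

\item $\Pi_\Lambda$ is the orthogonal projection onto a linear subspace $\Lambda\subseteq\R^n$. All paths are continuous.
\end{itemize}

\begin{Main}\label{A}
For every non-resonant $\alpha\in\R^n$ there is an open dense set $\cN_n(\alpha)\subseteq P_3(2n,K_0)$ of full Lebesgue measure with the following property. If $H$ is as in \eqref{H} and $\tilde H_{K_0}\in\cN_n(\alpha)$, then for $0<r\le r^*$
\begin{equation}\label{main}
T(r)\ge\exp\left(r^{-2}\exp\left(c'\Delta_\alpha(c''r^{-2})\right)\right).
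\end{equation}
If moreover $\alpha\in\mathrm{DC}(\tau,\gamma)$, then
\begin{equation}\label{maindioph}
T(r)\ge\exp\left(\exp\left(Cr^{-\frac{2}{\tau+1}}\right)\right),\qquad C=c'(\gamma c'')^{\frac1{\tau+1}}.
\end{equation}
Here $c'>0$ depends only on $n$, while $r^*,c''>0$ depend only on $n$, $R$, $\|H\|_R$, $\alpha$ and $\tilde H_{K_0}$.
\end{Main}

Theorem A of \cite{BFN15} has $\Delta_\alpha(c''r^{-1})$ in \eqref{main} and $r^{-1/(\tau+1)}$ in \eqref{maindioph}. It follows from the statement above, because $\Delta_\alpha$ is non-decreasing and $c''r^{-2}\ge r^{-1}$ for small $r$. In addition, our set $\cN_n(\alpha)$ is the complement of the zero set of a polynomial which involves only the terms of degree at most $2m_1\le n^2/2+4$.

As in \cite{BFN15}, the generic condition is a form of steepness. We formulate it along paths, which is how the dynamics uses it.

\begin{definition}\label{defpol}
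A polynomial $P_0\in P_2(n,m)$ is \emph{stably steep}, with constant $c_0>0$, if
\[\max_t|\Pi_\Lambda\nabla P(\zeta(t))|\ge c_0\xi^{m-1}\]
whenever $P\in P_2(n,m)$, $\|P-P_0\|\le c_0$, $0<\xi\le c_0$, $\Lambda$ is a proper subspace of $\R^n$, and $\zeta$ is a path in $\Lambda$ from $0$ to a point of norm at least $\xi$. The set of stably steep polynomials is denoted by $SS(n,m)$.
\end{definition}

Such a path meets every sphere centered at $0$ of radius at most $\xi$. Hence a polynomial which is stably steep in the sense of \cite{BFN15} is stably steep in our sense, and the next statement contains Theorem B of that paper.

\begin{Main}\label{B}
Let $H$ be as in \eqref{H} and $m\ge2$. If $\BNF_{2m}(H)\in SS(n,m)$, then \eqref{main} holds for $r\le r^*$, and so does \eqref{maindioph} in the Diophantine case. The constant $c'$ depends only on $n$ and $m$, and $r^*,c''$ depend only on $n$, $m$, $R$, $\|H\|_R$, $\alpha$ and $\tilde H_{2m}$.
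\end{Main}

\begin{Main}\label{C}
For every non-resonant $\alpha$ there is a non-zero polynomial function $Y_\alpha$ on $P_3(2n,2m_1)$ such that $Y_\alpha(\tilde H_{2m_1})\ne0$ implies $\BNF_{2m_1}(H)\in SS(n,m_1)$.
\end{Main}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $2m_1\le K_0$, we may regard $Y_\alpha$ as a non-zero polynomial on $P_3(2n,K_0)$. The set $\cN_n(\alpha)=\{Y_\alpha\ne0\}$ is open, dense and of full measure, and Theorem~\ref{B} applies to it with $m=m_1$.
\end{proof}

The proof of Theorem~\ref{B} rests on a Nekhoroshev estimate, which we now state.

\begin{definition}\label{deffun}
A $C^1$ function $h$ on an open set $D\subseteq\R^n$ is \emph{$(c,p)$-steep} if
\[\max_t|\Pi_\Lambda\nabla h(J+\zeta(t))|\ge c\,\xi^{p}\]
whenever $0<\xi\le c$, $\Lambda$ is any subspace of $\R^n$, $\zeta$ is a path in $\Lambda$ from $0$ to a point of norm at least $\xi$, and the path $J+\zeta$ lies in $D$.
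\end{definition}

From now on we fix
\[a=\frac1{4n+12},\qquad \rho_0=\frac1{7\sqrt n}.\]

\begin{Main}\label{D}
Let $p\ge1$ be an integer, $c,M>0$ and $\nu=a^{-1}(p+n+2)^{n+1}$. There is $K^*=K^*(n,p,c,M)$ such that the following holds for $0<\rho\le\rho_0$ and every integer $K\ge\max\{K^*,\rho^{-3}\}$. Let $h$ and $f$ be real-analytic on $\cD_{7\rho}$ and $\cB_{7\rho}$ respectively, with
\[|\nabla^2h|_{\cD_{7\rho}}\le M,\qquad |f|_{\cB_{7\rho}}\le K^{-\nu},\]
and let $h$ be $(c,p)$-steep on $\cD_{7\rho}\cap\R^n$. Then every real solution of $h\circ I+f$ with $\|z(0)\|\le\rho/2$ satisfies
\[|I(z(t))-I(z(0))|<K^{-1},\qquad |t|\le2^K.\]
\end{Main}

\subsection{Comments on the proof}

\emph{Genericity.} That steepness is generic, for jets of order about $n^2/4$, is Nekhoroshev's discovery \cite{Nek73,Nek79}. His proof and that of \cite{Bar24} control the parametrization of a curve on which the gradient is minimal. We parametrize no curve. We choose finitely many points on the given path and correct the polynomial by interpolation so that they become critical points. A count of parameters then shows that the corrected polynomial is exceptional (Appendix~\ref{appA}). We have not found this argument in the literature. It gives the path form of steepness only, and not the explicit criteria of \cite{Bar24}.

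\emph{Averaging.} Proposition~\ref{normal} is a crude version of the resonant normal forms of Nekhoroshev \cite{Nek77} and P\"oschel \cite{Pos93}. Its proof uses many steps with a fixed gain, following Neishtadt \cite{Nei84}, and harmonics in Cartesian coordinates, as in \cite{FGB98}. We allow arbitrary polynomial losses, so that supremum norms suffice. A preliminary Birkhoff normal form of fixed order pays for these losses. The same proposition then replaces the estimates of \cite{DG96}. Since it divides by $k\cdot\nabla h(I)=k\cdot\alpha+O(|k|r^2)$, it yields the argument $r^{-2}$ of $\Delta_\alpha$. For $n=2$, truncation orders of the corresponding size were observed in \cite{EGC04}.

\emph{Confinement.} The idea that steepness drives an orbit towards resonances of lower multiplicity is also Nekhoroshev's; see \cite{GCB16,BL20} for modern versions. Following one orbit through decreasing scales is the point of view of \cite{Nie07,BN12,BFN15}. In our version there is no covering by resonant blocks, no periodic approximation and no composition of resonant normal forms. The price is that the exponent $\nu$ is much worse than the one in Theorem D of \cite{BFN15}. In Theorem~\ref{A} this affects only the value of $c'$.

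\section{Genericity of steepness and Birkhoff normal forms}

In this section we prove Theorem~\ref{C} and deduce Theorem~\ref{B} from Theorem~\ref{D}.

\subsection{Genericity of steepness}

The following statement is proved in Appendix~\ref{appA}.

\begin{theorem}\label{generic}
There is a non-zero polynomial function $Y$ on $P_2(n,m_1)$ such that every $P_0$ with $Y(P_0)\ne0$ is stably steep.
\end{theorem}

As in \cite{BFN15}, Taylor's formula transfers steepness from polynomials to functions.

\begin{lemma}\label{taylor}
Let $P_0\in P_2(n,m)$ be stably steep with constant $c_0$. Let $h$ be of class $C^{m+1}$ on a convex open set $D\subseteq\R^n$, with $|\nabla h|\ge\kappa>0$ and $|\nabla^{m+1}h|\le M$. For $J\in D$, let $P_J$ consist of the terms of degrees $2$ to $m$ in the Taylor expansion of $\zeta\mapsto h(J+\zeta)$. If $\|P_J-P_0\|\le c_0$ for all $J\in D$, then $h$ is $(c,m-1)$-steep with $c=\min\{1,\kappa,c_0/4,c_0/(2M)\}$.
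\end{lemma}

\begin{proof}
Take $\xi,\Lambda,J,\zeta$ as in Definition~\ref{deffun}, and stop the path when $|\zeta|$ first equals $\xi$. Put $\mu=\max_t|\Pi_\Lambda\nabla h(J+\zeta(t))|$. If $\Lambda=\R^n$, then $\mu\ge\kappa\ge c\xi^{m-1}$. Otherwise we use
\[|\nabla h(J+\zeta)-\nabla h(J)-\nabla P_J(\zeta)|\le M\xi^m\]
and Definition~\ref{defpol} to get $2\mu\ge c_0\xi^{m-1}-M\xi^m\ge c_0\xi^{m-1}/2$.
\end{proof}

\subsection{Generic steepness of the BNF}

Let $X_\chi$ be the Hamiltonian vector field of $\chi$, which reads $\dot u=-2i\partial_v\chi$, $\dot v=2i\partial_u\chi$, and let $\{F,\chi\}=DF\cdot X_\chi$. The time-one map of $\theta\cdot I$ is
\[\cR_\theta:(u_j,v_j)_j\longmapsto(e^{-i\theta_j}u_j,\,e^{i\theta_j}v_j)_j.\]
It preserves $I$ for all $\theta\in\C^n$, and it is an isometry for $\theta\in\R^n$. If $F$ is holomorphic on an open set $W$ invariant under $\cR_\theta$ for all $\theta\in\R^n$, its \emph{harmonics} are
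\[F_k(z)=(2\pi)^{-n}\int_{[0,2\pi]^n}F(\cR_\theta z)e^{-ik\cdot\theta}\,d\theta,\qquad k\in\Z^n.\]
We have $F=\sum_kF_k$ and $|F_k|_W\le|F|_W$. If $F$ is real-analytic, then $\overline{F_k}=F_{-k}$ at real points. Differentiating the identity $F_k\circ\cR_\theta=e^{ik\cdot\theta}F_k$ gives
\begin{equation}\label{bracket}
\{F_k,h\circ I\}=i\,(k\cdot\nabla h\circ I)\,F_k.
\end{equation}
The monomial $u^\lambda v^\mu$ is a harmonic of index $\mu-\lambda$. Hence on a ball $\cB_\rho$ the harmonic $F_0$ is a holomorphic function of $I\in\cD_\rho$.

We recall Birkhoff's construction \cite{Bir27}.

\begin{lemma}\label{birkhoff}
Let $H$ be as in \eqref{H} and $q\ge m\ge2$. There are a real-analytic symplectic map $\Phi=\Id+O(\|z\|^2)$ and a real polynomial $h^q$ such that
\[H\circ\Phi=h^q\circ I+O(\|z\|^{2q+1}),\qquad h^q(I)=\alpha\cdot I+\BNF_{2m}(H)(I)+O(|I|^{m+1}).\]
The implied constants, bounds for the coefficients of $h^q$, and the radius of a ball on which $\Phi^{\pm1}$ are defined depend only on $n,q,\alpha,R,\|H\|_R$. For fixed $\alpha$, $\BNF_{2m}(H)$ depends only on $\tilde H_{2m}$, and defines a polynomial map from $P_3(2n,2m)$ onto $P_2(n,m)$.
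\end{lemma}

\begin{proof}
For $d=3,\dots,2q$ in turn, let $F$ be the homogeneous part of degree $d$ of the current Hamiltonian. Compose this Hamiltonian with the time-one map of the real homogeneous polynomial $\chi=\sum_{k\ne0}F_k/(ik\cdot\alpha)$. The terms of degree less than $d$ do not change. By \eqref{bracket}, $F$ becomes $F+\{\alpha\cdot I,\chi\}=F_0$, a polynomial in $I$. Each new Taylor coefficient is a polynomial in the old coefficients of the same or lower degree.

There are finitely many steps, so Cauchy's bounds on the coefficients of $H$ give the stated uniformity. If $\tilde H_{2m}=P\circ I$ with $P\in P_2(n,m)$, then $\chi=0$ for all $d\le2m$, and $\BNF_{2m}(H)=P$. This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $Y_\alpha=Y\circ\BNF_{2m_1}$, with $Y$ from Theorem~\ref{generic}. It is a polynomial, and it is non-zero because $\BNF_{2m_1}$ is onto.
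\end{proof}

\subsection{Birkhoff normal forms with estimates}

Given $J\in\R^n$ and $0<s\le\rho\le\rho_0$, we consider the domains
\[W_t=\{z\in\cB_{t\rho}\;|\;|I(z)-J|<ts\},\qquad 1\le t\le7.\]
They are invariant under $\cR_\theta$ for real $\theta$. For $z,z'\in\cB_{7\rho_0}$ we have
\begin{equation}\label{lip}
|I(z)-I(z')|\le\sqrt n\,\max\{\|z\|,\|z'\|\}\,\|z-z'\|\le\|z-z'\|.
\end{equation}
Consequently, if $\eta>0$ and $t+\eta\le7$,
\begin{equation}\label{nest}
z\in W_t,\quad\|z'-z\|\le\eta s\quad\Longrightarrow\quad z'\in W_{t+\eta}.
\end{equation}
The next proposition is proved in Appendix~\ref{appB}. We use it here and again in Section~\ref{secnek}.

\begin{proposition}[Normal form statement]\label{normal}
There is $\eps_0=\eps_0(n)>0$ such that the following holds for $0<\eps\le\eps_0$. Let $K\ge1$ be an integer and let $S=-S$ be a subset of $\{k\in\Z^n\;|\;|k|_1\le K\}$. Let $h$ and $f$ be real-analytic on $\cD_{7\rho}$ and $W_7$ respectively. Assume that
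\[|f|_{W_7}\le\eps,\qquad K\le\eps^{-a},\qquad s\ge\eps^a,\qquad|k\cdot\nabla h(I(z))|\ge\eps^a\quad(k\in S,\ z\in W_7).\]
Then there are a real-analytic symplectic map $\Theta:W_1\to W_{3/2}$ and real-analytic functions $g,f^+$ on $W_2$ such that
\[h\circ I+f=(h\circ I+g+f^+)\circ\Theta\quad\text{on }W_1,\]
$g$ is a sum of harmonics with $|k|_1\le K$ and $k\notin S$, and
\[\sup_{W_1}\|\Theta-\Id\|\le\eps^{1/2},\qquad|g|_{W_2}\le\eps^{1/2},\qquad|f^+|_{W_2}\le\eps^{1/2}2^{-K}.\]
\end{proposition}

Its first application gives the inner exponential.

\begin{proposition}\label{first}
Let $H$ be as in \eqref{H}, $m\ge2$, $P_0=\BNF_{2m}(H)$, and let $q\ge2m+6n+18$ be an integer. There is $c''>0$ such that the following holds for small $r$, with $K_1=\Delta_\alpha(c''r^{-2})$. There are a real-analytic symplectic map $\Xi=\Id+O(r^2)$ on $\cB_{3r}$ and real-analytic functions $h$ on $\cD_{21r}$ and $f$ on $\cB_{21r}$ such that
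\[H=(h\circ I+f)\circ\Xi\quad\text{on }\cB_{3r},\qquad|f|_{\cB_{21r}}\le r^q2^{-K_1},\]
and, on $\cD_{21r}$,
\begin{equation}\label{derivatives}
\nabla^j(h-\alpha\cdot I-P_0)=O(r)\quad(1\le j\le m),\qquad\nabla^{m+1}h=O(1).
\end{equation}
The constant $c''$, the threshold on $r$ and the implied constants depend only on $n,q,\alpha,R,\|H\|_R$.
\end{proposition}

\begin{proof}
Put $\eps=r^{2q}$, so that $\eps^a\le r^3$. By Lemma~\ref{birkhoff}, for small $r$ we have $|H\circ\Phi-h^q\circ I|\le\eps$ on $\cB_{140r}$, and $|\nabla h^q-\alpha|\le C_1r^2$ on $\cD_{140r}$ for some $C_1\ge1$. Let $c''=1/(2C_1)$. For small $r$, the integer $K_1$ is defined and satisfies
\[\Psi_\alpha(K_1)^{-1}\ge2K_1C_1r^2,\qquad 1\le K_1\le c''r^{-2}/\Psi_\alpha(1)\le r^{-3}.\]
Hence for $0<|k|_1\le K_1$ we have, on $\cD_{140r}$,
\[|k\cdot\nabla h^q|\ge\Psi_\alpha(K_1)^{-1}-K_1C_1r^2\ge K_1C_1r^2\ge\eps^a.\]

We can therefore apply Proposition~\ref{normal} to $H\circ\Phi$ with $J=0$, $s=\rho=20r$, $K=K_1$ and $S=\{k\;|\;0<|k|_1\le K_1\}$. By \eqref{lip}, here $W_t=\cB_{20tr}$. The function $g$ reduces to its harmonic of index $0$. So $g=G\circ I$, where $G$ is real-analytic on $\cD_{40r}$ and $|G|\le r^q$. By Cauchy's estimates, the derivatives of $G$ of order at most $m+1$ are $O(r^{q-2m-2})=O(r)$ on $\cD_{21r}$. It remains to set $h=h^q+G$, $f=f^+$ and $\Xi=\Theta\circ\Phi^{-1}$.
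\end{proof}

\subsection{From Nekhoroshev stability to double exponential stability}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\nu$ be the integer given in Theorem~\ref{D} for $p=m-1$, and apply Proposition~\ref{first} with $q=4\nu$. By \eqref{derivatives}, on $\cD_{21r}$ we have $\nabla h=\alpha+O(r)$, the derivatives $\nabla^2h$ and $\nabla^{m+1}h$ are bounded by a constant $M$, and the polynomials $P_J$ of Lemma~\ref{taylor} are $O(r)$-close to $P_0$. For small $r$, that lemma shows that $h$ is $(c,m-1)$-steep on $\cD_{21r}\cap\R^n$. Both $c$ and $M$ are independent of $r$.

Set
\[\rho=3r,\qquad K=\left[r^{-4}2^{K_1/\nu}\right].\]
Then $|f|_{\cB_{7\rho}}\le r^{4\nu}2^{-K_1}\le K^{-\nu}$, and $K\ge\max\{K^*,r^{-3}\}$ for small $r$. So Theorem~\ref{D} applies to $h\circ I+f$.

Let $z(t)$ be a real solution of $H$ with $\|z(0)\|\le r$. As long as $\|z(t)\|\le2r$, the curve $\tilde z(t)=\Xi(z(t))$ is a solution of $h\circ I+f$, and $\|\tilde z(0)\|\le\rho/2$. Moreover $I(\tilde z(t))-I(z(t))=O(r^3)$ by \eqref{lip}. If also $|t|\le2^K$, Theorem~\ref{D} gives
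\[|I(z(t))-I(z(0))|\le K^{-1}+O(r^3)=O(r^3).\]
At real points $\|z\|^2=2\max_jI_j(z)$, so $\|z(t)\|^2\le r^2+O(r^3)<4r^2$. The solution thus cannot reach the sphere $\|z\|=2r$ while $|t|\le2^K$. With $c'=\nu^{-1}\ln2$ we obtain, for small $r$,
\[T(r)\ge2^K\ge\exp\left(r^{-3}\exp(c'K_1)\right)\ge\exp\left(r^{-2}\exp(c'(K_1+1))\right).\]
This implies \eqref{main} and \eqref{maindioph}. The term $+1$ shows that \eqref{main} also holds if $K$ is allowed to be real in the definition of $\Delta_\alpha$.
\end{proof}

\section{Nekhoroshev exponential stability for an elliptic equilibrium}\label{secnek}

This section contains the proof of Theorem~\ref{D}.

\subsection{Heuristic description and plan of the proof}

We fix a rapidly decreasing sequence of scales $s_j$. At each time, the resonances of order at most $K$ that are visible at scale $s_j$ span a subspace $\Lambda$. By the normal form, the actions move almost parallel to $\Lambda$ until they have travelled a distance $s_j$ (\S\ref{usenormal}). If they travel half of this distance, steepness provides an intermediate time at which the resonances visible at scale $s_{j+1}$ span a smaller subspace. By induction on the dimension, from that time on the actions move by less than $s_{j+1}$. So they never cover the second half (\S\ref{usesteep}). At the largest scale $s_0$, this is the theorem (\S\ref{end}).

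\subsection{Use of the normal form}\label{usenormal}

We keep the hypotheses of Theorem~\ref{D}. Below, $K$ is assumed to be large in terms of $n,p,c,M$ only; this defines $K^*$. Put
\[\beta=p+n+2,\qquad s_j=K^{-\beta^j}\quad(0\le j\le n+1),\qquad\eps=K^{-\nu}.\]
Then
\begin{equation}\label{scales}
s_0=K^{-1}\le\rho^3,\qquad s_{j+1}\le K^{-n-2}s_j^p,\qquad\eps^a=s_{n+1},\qquad\eps^{1/2}\le s_{n+1}^8.
\end{equation}
Fix a real solution $z(t)$ that stays in $\cB_\rho$ on an interval $[0,T]$, where $T\le2^K$. All times below belong to $[0,T]$. We write $I(t)=I(z(t))$, $\omega(t)=\nabla h(I(t))$ and
\[\Lambda_j(t)=\operatorname{span}_\R\left\{k\in\Z^n\;\middle|\;|k|_1\le K,\ |k\cdot\omega(t)|\le K^2s_j\right\}.\]

\begin{lemma}\label{drift}
Let $0\le j\le n$ and $t_0\le t_1$. If $|I(t)-I(t_0)|<s_j$ on $[t_0,t_1]$, then $I(t_1)-I(t_0)$ is at distance at most $s_{n+1}$ from $\Lambda_j(t_0)$.
\end{lemma}

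\begin{proof}
Take $J=I(t_0)$, $s=s_j$, $\Lambda=\Lambda_j(t_0)$ and $S=\{k\in\Z^n\setminus\Lambda\;|\;|k|_1\le K\}$. For $k\in S$ and $z\in W_7$,
\[|k\cdot\nabla h(I(z))|\ge|k\cdot\omega(t_0)|-7MKs\ge(K^2-7MK)s\ge\eps^a.\]
The other hypotheses of Proposition~\ref{normal} follow from \eqref{scales}. On $[t_0,t_1]$ we have $z(t)\in W_1$, so $\tilde z(t)=\Theta(z(t))\in W_{3/2}$ is a real solution of $h\circ I+g+f^+$.

Let $e$ be a unit vector orthogonal to $\Lambda$. The indices of the harmonics of $g$ lie in $\Lambda$, so $\{h\circ I+g,e\cdot I\}=0$ by \eqref{bracket}. We have $\|X_{e\cdot I}\|\le1$ on $W_2$. By \eqref{nest} we may apply Cauchy's estimate on a ball of radius $s/2$ around $\tilde z(t)$, and we find
\[\left|\frac{d}{dt}\,e\cdot I(\tilde z(t))\right|=|\{f^+,e\cdot I\}(\tilde z(t))|\le2s^{-1}\eps^{1/2}2^{-K}.\]
Now $t_1-t_0\le2^K$, and $|I(\tilde z(t))-I(t)|\le\eps^{1/2}$ by \eqref{lip}. Therefore
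\[|e\cdot(I(t_1)-I(t_0))|\le2s^{-1}\eps^{1/2}+2\eps^{1/2}\le4s_{n+1}^7\le s_{n+1}.\qedhere\]
\end{proof}

\subsection{Use of the steepness property}\label{usesteep}

We need one standard arithmetic fact.

\begin{lemma}\label{gram}
Let $\omega\in\R^n$, and let $\Lambda\ne\{0\}$ be spanned by integer vectors $k$ with $|k|_1\le K$ and $|k\cdot\omega|\le\eta$. Then $|\Pi_\Lambda\omega|\le n^{n/2}K^{n-1}\eta$.
\end{lemma}

\begin{proof}
Let the rows of a matrix $B$ be a basis of $\Lambda$ made of such vectors. The matrix $BB^T$ is positive definite with integer entries, so its determinant is at least $1$. Its trace is at most $nK^2$, so its smallest eigenvalue is at least $(nK^2)^{1-n}$. Hence
\[|\Pi_\Lambda\omega|^2=B\omega\cdot(BB^T)^{-1}B\omega\le(nK^2)^{n-1}n\eta^2.\qedhere\]
\end{proof}

\begin{proposition}\label{trap}
Let $0\le j\le n+1$. If $\dim\Lambda_j(t_0)\le n-j$, then $|I(t)-I(t_0)|<s_j$ for all $t\in[t_0,T]$.
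\end{proposition}

\begin{proof}
We argue by downward induction on $j$. For $j=n+1$ the hypothesis is never satisfied. Let $j\le n$, and write $J=I(t_0)$ and $\Lambda=\Lambda_j(t_0)$. We may assume that there is a first time $t_1>t_0$ with $|I(t_1)-J|=s_j/2$, since otherwise there is nothing to prove.

Consider the path $\zeta(t)=\Pi_\Lambda(I(t)-J)$ for $t\in[t_0,t_1]$. By Lemma~\ref{drift},
\[|I(t)-J-\zeta(t)|\le s_{n+1}\le s_{j+1}.\]
In particular $|\zeta(t_1)|\ge s_j/4$, and $\Lambda\ne\{0\}$. The path $J+\zeta$ lies in $\cD_{7\rho}$, because $J\in\cD_\rho$ and $|\zeta|\le s_0\le\rho^3$. Steepness, together with the bound on $\nabla^2h$, gives a time $t'\in[t_0,t_1]$ such that
\begin{equation}\label{large}
|\Pi_\Lambda\omega(t')|\ge c(s_j/4)^p-Ms_{j+1}.
\end{equation}

We claim that $\Lambda_{j+1}(t')$ is strictly contained in $\Lambda$. If $|k|_1\le K$ and $|k\cdot\omega(t')|\le K^2s_{j+1}$, then
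\[|k\cdot\omega(t_0)|\le K^2s_{j+1}+MKs_j\le K^2s_j.\]
So $\Lambda_{j+1}(t')\subseteq\Lambda$. If the two spaces were equal, Lemma~\ref{gram} would give $|\Pi_\Lambda\omega(t')|\le n^{n/2}K^{n+1}s_{j+1}$. With \eqref{large} and \eqref{scales}, this would mean $4^{-p}c\le(n^{n/2}+M)/K$, which is false for large $K$. The claim is proved.

Thus $\dim\Lambda_{j+1}(t')\le n-j-1$, and the induction hypothesis gives $|I(t)-I(t')|<s_{j+1}$ for all $t\in[t',T]$. Since $|I(t)-J|\le s_j/2$ on $[t_0,t']$, we conclude that $|I(t)-J|<s_j/2+s_{j+1}<s_j$ on $[t_0,T]$.
\end{proof}

\subsection{Proof of Nekhoroshev exponential stability}\label{end}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\|z(0)\|\le\rho/2$, and let $T\le2^K$ be such that the solution stays in $\cB_\rho$ on $[0,T]$. For $j=0$ the hypothesis of Proposition~\ref{trap} always holds, so $|I(t)-I(0)|<K^{-1}$ on $[0,T]$. Since $\rho\le1/7$, it follows that on this interval
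\[\|z(t)\|^2\le\rho^2/4+2\rho^3<(3\rho/4)^2.\]
By continuity the solution exists and stays in $\cB_\rho$ on the whole of $[0,2^K]$, so we may take $T=2^K$. Negative times are treated by replacing $(h,f)$ with $(-h,-f)$.
\end{proof}

\appendix

\section{Proof of generic steepness}\label{appA}

We prove Theorem~\ref{generic}. Put
\[p=m_1-1=[n^2/4]+1,\qquad d=\dim P_2(n,m_1).\]
Then $p>l(n-l)$ for every $l$. Fix $1\le l\le n-1$, and let $E_l\subseteq P_2(n,m_1)$ be the span of the $lp$ monomials
\[\zeta_1^i\zeta_j,\qquad1\le i\le p,\quad1\le j\le l.\]
We also regard the elements of $E_l$ as functions on $\R^l$. For $\sigma\ne0$, a \emph{$\sigma$-chain} is a list of points $w^1,\dots,w^p\in\R^l$ whose first coordinates are $\sigma,2\sigma,\dots,p\sigma$. The maximum norm on $\R^l$ is denoted by $|\cdot|_\infty$.

\begin{lemma}\label{interpolation}
For every $\sigma$-chain, the linear map $Q\mapsto(\nabla Q(w^1),\dots,\nabla Q(w^p))$ is an isomorphism from $E_l$ to $(\R^l)^p$. If $|\sigma|\le1$ and $|w^i|_\infty\le p|\sigma|$ for all $i$, then
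\[\|Q\|\le C_n|\sigma|^{-p}\max_i|\nabla Q(w^i)|,\qquad Q\in E_l,\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Write $Q(w)=\sum_{j=1}^lw_jb_j(w_1)$, where each $b_j$ has degree at most $p$ and $b_j(0)=0$. Suppose that $\nabla Q$ vanishes on the chain. For $j\ge2$, the polynomial $b_j=\partial_jQ$ has the $p+1$ roots $0,\sigma,\dots,p\sigma$, so it is zero. Then $\partial_1Q=(w_1b_1)'$ has degree at most $p$ and has the same roots, so $Q=0$. The map is therefore injective, and both spaces have dimension $lp$.

For $\sigma=1$, the chains with $|w^i|_\infty\le p$ form a compact set, which gives the estimate. In general, apply this case to $Q(\sigma w)/\sigma$ and to the $1$-chain $(w^i/\sigma)_i$. The gradients are unchanged. A coefficient of degree $j\le p+1$ is multiplied by $\sigma^{j-1}$, and $|\sigma|^{j-1}\ge|\sigma|^p$.
\end{proof}

For a real $(n-l)\times l$ matrix $A$, let $P_A(w)=P(w,Aw)$. Note that $Q_A=Q$ for $Q\in E_l$. Let $Z_l$ be the set of pairs $(P,\sigma)$, with $P\in P_2(n,m_1)$ and $\sigma\ne0$, such that $\nabla P_A$ vanishes on some $\sigma$-chain for some $A$.

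\begin{lemma}\label{count}
There is a polynomial $Y_l(P,\sigma)$ which vanishes on $Z_l$ and such that $Y_l(\,\cdot\,,0)$ is not identically zero.
\end{lemma}

\begin{proof}
Let $(P,\sigma)\in Z_l$. Write $P=P'+Q$, where $Q\in E_l$ and $P'$ is a combination of the other $d-lp$ monomials. The defining equations read
\[\nabla Q(w^i)=-\nabla P'_A(w^i),\qquad1\le i\le p.\]
By Lemma~\ref{interpolation} and Cramer's rule, they express the coefficients of $Q$ as fixed rational functions of $P'$, $A$, $\sigma$ and the coordinates $w^i_j$ with $j\ge2$. The denominator does not vanish when $\sigma\ne0$. The number of these parameters is
\[(d-lp)+l(n-l)+1+(l-1)p=d+1+l(n-l)-p\le d.\]
Any $d+1$ rational functions of at most $d$ variables are algebraically dependent. So the $d+1$ coordinates of $(P,\sigma)$ satisfy a non-trivial polynomial relation on $Z_l$. Since $\sigma\neq0$ on $Z_l$, we may divide this relation by the largest power of $\sigma$ that divides it.
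\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Define
\[Y(P)=\prod_{l=1}^{n-1}\prod_\pi Y_l(P\circ\pi,0),\]
where $\pi$ ranges over the permutations of the $n$ coordinates. This is a non-zero polynomial. Let $Y(P_0)\ne0$. By continuity there is $\kappa\in(0,1]$ such that, for all $l$ and $\pi$,
\begin{equation}\label{away}
\|P-P_0\|\le2\kappa,\quad|\sigma|\le\kappa\quad\Longrightarrow\quad(P\circ\pi,\sigma)\notin Z_l.
\end{equation}
Let $\|P-P_0\|\le\kappa$ and $0<\xi\le\kappa$. Let $\zeta$ be a path from $0$ to a point of norm at least $\xi$, in a subspace $\Lambda$ of dimension $l$ with $1\le l\le n-1$. Since \eqref{away} covers all permutations, we are free to reorder the coordinates.

In a matrix whose columns form a basis of $\Lambda$, choose an $l\times l$ minor of largest modulus, and put its rows first. By Cramer's rule, $\Lambda=\{(w,Aw)\;|\;w\in\R^l\}$ with all $|A_{ij}|\le1$. Write $\zeta(t)=(w(t),Aw(t))$, so that $|\zeta(t)|\le n^2|w(t)|_\infty$. Stop the path when $|w(t)|_\infty$ first equals $\xi/n^2$. After reordering the first $l$ coordinates, the first coordinate of the endpoint is $p\sigma$, with $|\sigma|=\xi/(pn^2)\le\kappa$. By the intermediate value theorem, the path $w(t)$ contains a $\sigma$-chain $w^1,\dots,w^p$, and $|w^i|_\infty\le p|\sigma|$ for all $i$.

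By Lemma~\ref{interpolation} there is $Q\in E_l$ with $\nabla Q(w^i)=\nabla P_A(w^i)$ for all $i$. Then $(P-Q,\sigma)\in Z_l$, and \eqref{away} forces $\|Q\|>\kappa$. The map $w\mapsto(w,Aw)$ has image $\Lambda$ and norm at most $n$, so $|\nabla P_A(w(t))|\le n|\Pi_\Lambda\nabla P(\zeta(t))|$. The estimate of Lemma~\ref{interpolation} now gives
\[\kappa<\|Q\|\le nC_n(pn^2)^p\,\xi^{-p}\max_t|\Pi_\Lambda\nabla P(\zeta(t))|.\]
As $p=m_1-1$, the polynomial $P_0$ is stably steep.
\end{proof}

\section{Proof of the normal form statement}\label{appB}

\begin{proof}[Proof of Proposition~\ref{normal}]
Put $L=\eps^{-a}$, and let $N\le(3L)^n$ be the number of $k\in\Z^n$ with $|k|_1\le K$. Since $L^{2n+6}\eps=\eps^{1/2}$, we can choose $\eps_0(n)$ so that
\begin{equation}\label{small}
6^{n+3}N^2L^5\eps\le\eps^{1/2}\le s/2.
\end{equation}
All the smallness conditions below follow from \eqref{small}. Set
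\[t_j=7-j/K\quad(0\le j\le K),\qquad\delta=s/(2K)\ge1/(2L^2).\]
Starting from $f^0=f$, we construct real-analytic functions $f^j$ on $W_{t_j}$ such that
\begin{equation}\label{induction}
|f^j|_{W_{t_j}}\le(5-4\cdot2^{-j})N\eps,\qquad|f^j_k|_{W_{t_j}}\le2^{-j}\eps\quad(k\in S).
\end{equation}

\emph{One step.} Given $f^j$ with $j<K$, define on $W_{t_j}$ the functions
\[G=\sum_{k\in S}f^j_k,\qquad\chi=\sum_{k\in S}\frac{f^j_k}{i\,k\cdot\nabla h\circ I}.\]
They are real-analytic because $S=-S$. They satisfy $|G|\le N2^{-j}\eps$ and $|\chi|\le NL2^{-j}\eps$, and $\{h\circ I,\chi\}=-G$ by \eqref{bracket}.

Let $W'=W_{t_j-1/(2K)}$. By \eqref{nest}, the $\delta$-neighborhood of $W_{t_{j+1}}$ lies in $W'$, and that of $W'$ lies in $W_{t_j}$. Cauchy's estimate gives
\[\sup_{W'}\|X_\chi\|\le2\delta^{-1}|\chi|_{W_{t_j}}\le d_j:=4NL^32^{-j}\eps<\delta.\]
So for $|t|\le1$ the flow $\phi_j^t$ of $X_\chi$ maps $W_{t_{j+1}}$ into $W'$, and it moves points by at most $d_j$. By Cauchy's estimate again, every holomorphic $U$ on $W_{t_j}$ satisfies
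\begin{equation}\label{compose}
|U\circ\phi_j^t-U|_{W_{t_{j+1}}}\le\delta^{-1}d_j\,|U|_{W_{t_j}},\qquad|t|\le1.
\end{equation}
Since $h\circ I\circ\phi^1_j=h\circ I-\int_0^1G\circ\phi_j^t\,dt$, we have $(h\circ I+f^j)\circ\phi_j^1=h\circ I+f^{j+1}$, where
\[f^{j+1}=f^j-G+E,\qquad E=(f^j\circ\phi_j^1-f^j)-\int_0^1(G\circ\phi_j^t-G)\,dt.\]
By \eqref{induction}, \eqref{compose} and \eqref{small},
\[|E|_{W_{t_{j+1}}}\le6N\eps\,\delta^{-1}d_j\le(48N^2L^5\eps)\,2^{-j}\eps\le2^{-j-1}\eps.\]
For $k\in S$ we have $f^{j+1}_k=E_k$. Moreover $|f^{j+1}-f^j|\le2N2^{-j}\eps$. This proves \eqref{induction} for $j+1$.

\emph{The transformation.} All the vector fields used above are defined on $W_6$, where they are bounded by the numbers $d_j$, and $\sum_jd_j\le8NL^3\eps\le\eps^{1/2}\le s/2$. By \eqref{nest}, the real-analytic symplectic map
\[\Theta=\phi_{K-1}^{-1}\circ\dots\circ\phi_0^{-1}\]
is defined on $W_1$, takes its values in $W_{3/2}$, and moves points by at most $\eps^{1/2}$. With $F=f^K$, which is defined on $W_6$, we have $h\circ I+f=(h\circ I+F)\circ\Theta$ on $W_1$.

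\emph{The remainder.} Put
\[g=\sum_{|k|_1\le K,\ k\notin S}F_k,\qquad f^+=F-g.\]
Then $|g|_{W_2}\le5N^2\eps\le\eps^{1/2}$. If $\max_j|\operatorname{Im}\theta_j|\le\ln3$, the map $\cR_\theta$ preserves $I$ and multiplies norms by at most $3$, so it sends $W_2$ into $W_6$. Shifting the contour in the definition of $F_k$ gives $|F_k|_{W_2}\le3^{-|k|_1}|F|_{W_6}$. Since $\sum_{k\in\Z^n}(2/3)^{|k|_1}=5^n$, we finally obtain
\[|f^+|_{W_2}\le\sum_{k\in S}|F_k|_{W_2}+5N\eps\sum_{|k|_1>K}3^{-|k|_1}\le(1+5^{n+1})N\eps\,2^{-K}\le\eps^{1/2}2^{-K}.\qedhere\]
\end{proof}

\end{document}
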